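# Cooling and entangling lattice atoms by adiabatic permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large atomic registers need few defects and an entangling gate that works equally well on every site. Here we prove, within the Hubbard model, that adiabatic permutations of double-well Fock states provide both. A global superlattice sequence reduces the defect density exponentially, without thermalization or measurement. For an input with entropy $0.12\,k_B$ per particle, ideal sweeps reach less than $2\times10^{-6}k_B$ with 11% atom loss. With addressing, we determine the least possible loss, which tends to zero at any temperature as the number of removals grows. We also construct a controlled-Z gate whose phase does not depend on the interaction, tunneling, tilts or microwave detuning. It reaches infidelity $\epsilon$ over a finite range of all these parameters, in a time that is optimal up to a factor $\ln\ln(1/\epsilon)$.

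---

Optical superlattices allow thousands of atom pairs to be controlled at once. Yang *et al.* [1] cooled Mott-insulating rows by contact with superfluid rows, which they then discarded. The entropy per particle fell from about $0.12\,k_B$ to $1.9\times10^{-3}k_B$, at the cost of 43% of the atoms. The method relies on thermalization and becomes effective below about $0.17\,k_B$.

Coherent number filters [2,3] need no thermalization, but they leave vacancies. These can be eliminated by merging wells [4] or by algorithms using state-dependent lattice shifts [5,6]. Closest to our scheme, Vollbrecht, Solano and Cirac [5] repair vacancies from overfilled sites. They use number-resolved internal transitions and random shifts, and lose one atom per repair.

Here we realize such a repair using only tilted double wells and the removal of one sublattice. We solve the dynamics exactly and obtain a convergence rate independent of the lattice size. We then find the sharp trade-off between input entropy, atom loss and number of removals. With addressing, the loss per vacancy can be arbitrarily small.

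The same sweeps can entangle the atoms. The collisional gate fidelity of 99.3(1)% in Ref. [1] has since been raised to 99.75(6)% [7], and faster pulses have been designed [8]. A geometrically protected SWAP has also been demonstrated [9]. Its entangling version, however, uses a dynamical phase that depends on the interaction [9,10]. Composite pulses compensate coupling errors order by order within the qubit space [11].

Canceling unknown phases by repeated adiabatic passage is an established idea [12,13]. García-Ripoll and Cirac [14] used it for lattice gates with unknown couplings. Their scheme assumes that detunings can be set to zero, and it treats tunneling perturbatively. Our gate needs neither assumption, and its error bound includes leakage into doubly occupied states.

We set $\hbar=k_B=1$ and use the single-band Hubbard model, with interaction $U>0$ of nominal value $U_0$. Each double well has sites A and B, tunneling $J$, and an energy offset $\Delta$ of B above A. We assume that tunneling can be switched off between pulses and that the B sites can be emptied. A *sweep* is the pulse

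$$
J(t)=J\,\mathrm{sech}(\sinh x),\qquad
\Delta(t)=\Delta^i+(\Delta^f-\Delta^i)\,\frac{1+\tanh(\sinh x)}{2},
\tag{1}
$$

where $x=t/\tau$ and $|\sinh x|\le U_0\tau$. Let $k$ be an integer with $(k-1)U<\Delta^i<kU<\Delta^f<(k+1)U$. For spin-polarized bosons, the sweep acts up to phases as

$$
P_k:\ |a,b\rangle\mapsto|b+k,\;a-k\rangle .
\tag{2}
$$

States for which an entry would become negative are unchanged. For bounded occupations, the error in operator norm is at most

$$
\eta=Ce^{-cU_0\tau}.
\tag{3}
$$

The constants $C,c>0$ are uniform over any compact set of allowed parameters with $J>0$. Proofs are given in the Supplementary Materials.

Cooling takes place along a chain $\dots A_jB_jA_{j+1}B_{j+1}\dots$, with target filling $n\ge1$ on the A sites. The input is a mixture of Fock states with empty B sites and bounded occupations $N_j$ on $A_j$. One round has four steps:

1. Apply $P_n$ to all pairs $(A_j,B_j)$.
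2. Shift the superlattice phase and apply $P_n$ to all pairs $(A_{j+1},B_j)$.
3. Apply $P_{-1}$ to the same pairs.
4. Empty the B sites.

After $r$ rounds, steps 1 and 4 discard the remaining surplus. Surplus atoms pass through full sites without loss and refill deficient ones. No occupation ever exceeds the initial maximum.

Assign to each site the integer $z_j=\lfloor (N_j-n)/(n+1)\rfloor$. With ideal sweeps, the probability that $A_j$ ends with a defect is exactly

$$
\epsilon_j(r)=\mathrm{Prob}\big[z_j+z_{j-1}+\dots+z_{j-k}<0\ \text{ for all }k=0,\dots,r\big].
\tag{4}
$$

If the $N_j$ are independent and their distributions have period $m$, then

$$
\epsilon_j(r)\le \mathrm{Prob}[N_j<n]\;\rho^{\lfloor r/m\rfloor},
\qquad
\rho=\inf_{y\ge1}\prod_{i=1}^m\langle y^{-z_i}\rangle .
\tag{5}
$$

Here $\rho<1$ whenever $\sum_i\langle z_i\rangle>0$. In particular, any mean filling above $2n$ suffices, whatever the entropy. Finite sweep times add at most $(3r+1)(2r+1)\eta$ to Eq. (4). A defect probability $e^{-L}$ therefore takes $O(L)$ rounds and total time $O(L^2\ln L)$.

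As an example, take $n=2$ and occupations 1, 2, 3 with probabilities 0.03, 0.94, 0.03. Let every twelfth site be loaded with three additional atoms. The entropy per particle is 0.12, as in Ref. [1], although the state is different. Choosing $y=3$ gives

$$
\rho\le1.06^{11}(0.03+0.97/3)<0.671 .
$$

After 360 ideal rounds, $\epsilon_j<2\times10^{-7}$. The entropy per particle is then below $2\times10^{-6}$, and one ninth of the atoms have been lost.

A much hotter example is the uniform distribution on $0,\dots,7$. It has the density of Ref. [1], 3.5 atoms per double well, and entropy 0.59 per particle. Since $\langle z\rangle=1/8>0$, it also converges to a perfect Mott insulator.

The least possible loss can be determined as well. Let the $N_j$ be independent and identically distributed, with entropy $s$ per site and mean $n+\ell$, where $\ell>0$. Allow sweeps on individually selected double wells and $R$ removals of the B sites, the last of which ends the sequence. The defect density can be made arbitrarily small if

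$$
s<R\,g(\ell/R),\qquad g(x)=(1+x)\ln(1+x)-x\ln x .
\tag{6}
$$

If $s>R\,g(\ell/R)$, this is impossible even with arbitrary number-conserving unitaries. The construction uses cooling by compression [15], which Ref. [5] mentions as a direction for lattice loading.

Consider $n=2$ and a single removal, as in Ref. [1]. At 43% loss, the threshold entropy per particle is $g(1.5)/3.5\approx0.48$. At entropy 0.12 per particle, $\ell=0.07$ is enough, which is a loss of 3.4%. Moreover, $R\,g(\ell/R)\to\infty$ as $R\to\infty$, so any surplus suffices at any temperature. Equation (6) is a limit of principle, since the sequences attaining it are long and pass through high occupations.

The cooled state is converted to unit filling by one more sweep, because $P_1|2,0\rangle=|1,1\rangle$. Each double well then holds two spin qubits.

The gate uses a spin-dependent tilt and a site-selective chirped microwave pulse, both of the kind used in Ref. [1]. One *step* consists of two passages. First, the tilts of both spin states are swept as in Eq. (1), with

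$$
0<\Delta_\downarrow^i<\Delta_\uparrow^i<U_{\sigma\sigma'}<\Delta_\downarrow^f<\Delta_\uparrow^f,
\qquad J_\uparrow,J_\downarrow>0,
\tag{7}
$$

for all three interactions $U_{\sigma\sigma'}$. Second, with tunneling off, a microwave passage of the same shape flips the spin on B while staying off resonance on A. Up to phases, a step advances the cycle

$$
|{\uparrow},{\uparrow}\rangle\to|{\uparrow\uparrow},0\rangle\to|{\uparrow},{\downarrow}\rangle\to|{\uparrow\downarrow},0\rangle\to|{\downarrow},{\downarrow}\rangle\to|{\downarrow\downarrow},0\rangle\to|{\downarrow},{\uparrow}\rangle\to|{\uparrow},{\uparrow}\rangle .
\tag{8}
$$

Every arrow carries an unknown phase. In seven identical steps, each state traverses every arrow once, so these phases combine into a global phase.

Now shift the phase of the first microwave pulse by $\chi$. Of the four qubit inputs, only $|{\downarrow},{\uparrow}\rangle$ has an atom on B during this pulse. The seven steps therefore produce the gate $C_\chi$, which multiplies that state alone by $e^{i\chi}$. At $\chi=\pi$ it is a controlled-Z gate.

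Let $V$ be the qubit block of the actual propagator. The process fidelity $F=|\mathrm{tr}(C_\chi^\dagger V)|^2/16$ counts leakage as an error. It satisfies

$$
1-F\le196\,\eta^2 ,
\tag{9}
$$

with $\eta$ of the form (3). For fermions, five steps give a controlled-Z gate.

Condition (7) leaves wide margins. With nominal tilts $(0.2,\,0.5,\,1.5,\,1.8)\,U_0$, each tilt may be wrong by $0.1\,U_0$ and each interaction by 30%. The tunneling and Rabi amplitudes may lie in any fixed compact positive ranges. One waveform then reaches infidelity $e^{-L}$ in all double wells in time $O(L\ln L)$. For comparison, a relative tunneling error $\xi$ in the square-pulse gate of Ref. [1] gives an infidelity of about $3.4\,\xi^2$.

This scaling is nearly optimal. Suppose that a sequence of duration $T$ implements $C_\pi$ with infidelity at most $\epsilon$ for every spin-independent $U$ with $|U/U_0-1|\le w$, where $0<w<1$. Even with arbitrarily strong and perfect one-body controls in the double well,

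$$
\epsilon\ge\frac14\left[\frac{w}{e(1+w)}\right]^{2e(1+w)U_0T+1}.
\tag{10}
$$

A time of order $L$ is therefore necessary.

These results are theoretical and do not set a measured record. They omit light scattering, higher bands and three-body loss. The gate also requires the parameters to repeat during its seven steps, and we have not evaluated $C$ and $c$. Both protocols take more steps than those of Ref. [1], and we do not expect them to outperform it in its near-detuned lattice. At the 646 ms coherence time reported there, seven 1 ms microwave pulses alone would cost about 1%. They are intended for lattices with much longer coherence, such as the 10 s of Ref. [7].

In conclusion, adiabatic permutations remove both the entropy threshold of immersion cooling and the calibration error of collisional entangling gates. We have determined the minimum atom loss exactly, and the minimum time of a robust gate up to a doubly logarithmic factor. Shorter sequences that approach Eq. (6) would be a useful next step.

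---

## SUPPLEMENTARY MATERIALS

### Accuracy of an adiabatic passage

In each conserved sector, our passages have the form

$$
H(x)=H_0+H_1\tanh(\sinh x)+H_2\,\mathrm{sech}(\sinh x).
$$

The finite Hermitian matrices $H_0,H_1,H_2$ range over a compact set, and $H_0,H_1$ are diagonal. Suppose that $H(x)$ has a simple spectrum for every $x\in[-\infty,\infty]$. We show that the propagator is within $Ce^{-cU_0\tau}$ of a unitary that maps the $j$th lowest initial Fock state to the $j$th lowest final one, up to a phase. The argument is the standard superadiabatic iteration [16]. We include it to establish uniformity and to treat the finite duration.

Set $U_0=1$ and $\kappa=1/\tau$. It suffices to treat small $\kappa$. In the strip $|\mathrm{Im}\,x|\le\pi/4$, $H$ is bounded and analytic, and $H'$ decays faster than $e^{-|\mathrm{Re}\,x|}$. By compactness, the gaps on the real axis have a positive lower bound. In a narrower strip $|\mathrm{Im}\,x|<a$, the eigenvalues are therefore separated by some $2\gamma>0$, and the eigenprojectors $\Pi_j$ are bounded and analytic. All these constants are uniform.

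Define $W'=\sum_j\Pi_j'\Pi_jW$ with $W(-\infty)=1$. This operator transports the eigenspaces and is unitary for real $x$. In its frame,

$$
i\kappa\psi'=(D+Q)\psi,\qquad Q=-i\kappa W^{-1}W',
$$

where $D$ is diagonal. In the norm $\|Q\|_b=\sup_{|\mathrm{Im}\,x|<b}e^{|\mathrm{Re}\,x|}\|Q(x)\|$, we have $\|Q\|_a\le C_1\kappa$.

Absorb the diagonal of $Q$ into $D$, and put $X_{jk}=-Q_{jk}/(D_j-D_k)$ for $j\ne k$, with $X_{jj}=0$. Then $[D,X]=-Q$. The transformation $e^X$ is unitary on the real axis and tends to 1 at both ends. It replaces $Q$ by

$$
\tilde Q=\sum_{k\ge1}\frac{k}{(k+1)!}(-\mathrm{ad}_X)^kQ-i\kappa e^{-X}(e^X)' .
$$

While the $D_j$ remain separated by $\gamma$ and $\|Q\|_b\le1$, Cauchy's estimate gives a uniform $K$ such that

$$
\|\tilde Q\|_{b-d}\le K\big(\|Q\|_b+\kappa/d\big)\|Q\|_b .
$$

Take $d=4K\kappa$. For small $\kappa$, each iteration at least halves the norm. The total change in $D$ is at most $2C_1\kappa$, so the separation persists. After $\lfloor a/(8K\kappa)\rfloor$ iterations, dropping $Q$ changes the propagator by at most

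$$
\kappa^{-1}\int\|Q\|\,dx\le2C_1\,2^{-\lfloor a/(8K\kappa)\rfloor}.
$$

What remains is diagonal evolution followed by $W(+\infty)$, which is the required permutation with phases.

Finally, the evolution in the tails $|\sinh x|>\tau$ differs from diagonal evolution by $O(\tau e^{-\tau})$. Removing the tails therefore preserves Eq. (3). The duration is $2\tau\,\mathrm{arsinh}\,\tau$, which is $O(L\ln L)$ for $\tau=O(L)$.

### Sweeps in a double well

At fixed $N=a+b$, the Hamiltonian is tridiagonal with nonzero off-diagonal entries whenever $J>0$. An eigenvector is then determined by its first component, so the spectrum is simple.

At $J=0$, the energy of a state with imbalance $d=a-b$ is

$$
E_d=\tfrac U4\,(d-\Delta/U)^2+\text{const}.
$$

All allowed $d$ have the same parity, so levels cross only at integer $\Delta/U$. At $\Delta=kU$, the crossings are exactly those between $d$ and $2k-d$, when both values are allowed. Preserving the energy rank exchanges these pairs and fixes all other states. This is Eq. (2).

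### Transport of surplus atoms

Step 1 leaves $a=\min(N_j,n)$ atoms on $A_j$ and moves the other $N_j-a$ to $B_j$. We call the latter a packet. When a packet of $b$ atoms meets the next A site, holding $a$ atoms, there are three cases:

| Input | After step 2 | After step 3 | New A occupation |
|---|---|---|---|
| $a=n$ | $(n+b,0)$ | unchanged | $n+b$ |
| $a<n,\ b=0$ | unchanged | unchanged | $a$ |
| $a<n,\ b\ge1$ | unchanged | $(b-1,a+1)$ | $b-1$ |

Packets thus advance one cell per round and cross full sites intact. A packet with $b\ge n+1$ repairs a deficient site and continues with $b-n-1$ atoms. A smaller packet disappears there and leaves the site deficient. Hence a site with $z_j\ge0$ emits a packet that can make exactly $z_j$ repairs. A deficient site has $z_j=-1$.

We now use the random-walk picture of ballistic annihilation [17]. Fix a deficient site $j$. The packet from $j-k$ can reach it only in round $k$. At every site, packets from nearer origins arrive first, so we may process the packets in order of increasing $k$.

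Let $u_k$ count the deficient sites in $[j-k,j]$ left unrepaired by packets originating in that interval. Then $u_0=1$. If $z_{j-k}=-1$, the count grows by one. Otherwise the new packet repairs the first $\min(z_{j-k},u_{k-1})$ remaining sites, of which $j$ is the last. As long as $j$ is unrepaired,

$$
u_k=-(z_j+\dots+z_{j-k}).
$$

Site $j$ is repaired when the right side first becomes nonpositive. This proves Eq. (4).

For Eq. (5), keep only the conditions $k=0$ and $k=m\lfloor r/m\rfloor$. Together they require $z_j=-1$ and $S=z_{j-1}+\dots+z_{j-k}\le0$. These events are independent, and $\mathrm{Prob}[S\le0]\le\langle y^{-S}\rangle$ for $y\ge1$. The product in Eq. (5) equals 1 at $y=1$, where its derivative is $-\sum_i\langle z_i\rangle$. The sufficient condition on the filling follows from $z_j\ge(N_j-2n)/(n+1)$.

The final occupations lie in $\{0,\dots,n\}$. If the mean defect probability is $\epsilon$, subadditivity and concavity bound the entropy per particle by

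$$
\frac{h(\epsilon)+\epsilon\ln n}{n(1-\epsilon)},
$$

where $h$ is the binary entropy.

For finite sweep times, only the backward light cone of a site affects its state. This cone has $3r+1$ layers of at most $2r+1$ sweeps. Replace the actual sweeps by ideal ones in time order. Each replaced sweep acts on a state produced by ideal operations, so its atom number is bounded by the initial maximum. Each replacement changes any probability by at most $\eta$, which gives the stated correction.

### Minimum atom loss

*Necessity.* Represent each removal as a swap of the B sites with fresh empty modes. The whole evolution is then unitary. A mode with mean occupation $x$ has entropy at most $g(x)$, and $g$ is increasing and concave.

If the final defect density is $\epsilon$, at most $\ell+n\epsilon$ atoms per cell have been removed on average. They are shared among $R$ modes per cell. The A sites have mean occupation at most $n+\ell$. Subadditivity gives

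$$
s\le R\,g\!\left(\frac{\ell+n\epsilon}{R}\right)+h(\epsilon)+\epsilon\,g\!\left(\frac{n+\ell}{\epsilon}\right).
$$

Letting $\epsilon\to0$ yields $s\le R\,g(\ell/R)$.

*Available permutations.* Addressed sweeps generate every number-conserving permutation of the Fock states of a finite chain with at most $M$ atoms. By induction on $M$, it suffices to generate all permutations of the $M$-atom sector while fixing the lower sectors.

First consider two sites. The sweep $P_{M-1}$ exchanges $(M,0)$ with $(M-1,1)$ and fixes every other state with at most $M$ atoms. In the $M$-atom sector, $P_k$ with $0\le k<M$ reverses the list $a=k,\dots,M$. These reversals generate the symmetric group. The conjugates of $P_{M-1}$ therefore give all transpositions in this sector and fix the lower ones.

On a longer chain, $P_0$ swaps neighboring sites, so any two sites can be operated on. The exchange of $(M,0)$ and $(M-1,1)$ on sites 1 and 2 is a single transposition of the chain's $M$-atom sector. It fixes the lower sectors.

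Take two $M$-atom configurations that differ by one hop, say between sites 1 and 2. A two-site permutation brings these sites to $(a,0)$ in one configuration and $(a-1,1)$ in the other. Any further site holds the same number $b$ in both. Between site 1 and that site, apply

$$
(a,b)\to(a+b,0),\qquad(a-1,b)\to(a+b-1,0).
$$

These assignments are compatible because their totals differ. Repeating this gives $(M,0,0,\dots)$ and $(M-1,1,0,\dots)$. Every single-hop transposition is thus conjugate to the available one. Since hops connect all configurations, these transpositions generate all permutations of the sector.

*Sufficiency.* Assume Eq. (6), fix a small $\delta>0$, and take a block of $m$ cells. With probability tending to 1 as $m\to\infty$, the input lies in a typical set of at most $e^{m(s+\delta)}$ configurations, each with at least $m(n+\ell-\delta)$ atoms. Put

$$
\beta=\lceil e^{m(s+\delta)/R}\rceil,\qquad q=\lfloor m(\ell-\delta)/R\rfloor .
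$$

The number of configurations of $q$ atoms on $m$ sites is $\binom{m+q-1}{q}=e^{m\,g(q/m)-o(m)}$. By Eq. (6), this exceeds $\beta$ for small $\delta$ and large $m$.

In each atom-number sector, label the typical configurations by distinct strings of $R$ digits in base $\beta$. Before removal $i<R$, encode digit $i$ in a configuration of $q$ atoms on the B sites. Encode the remaining $R-i$ digits on the A sites.

The A sites then hold at least $m[n+x(\ell-\delta)]$ atoms, where $x=1-i/R$. They have enough configurations for small $\delta$ and large $m$, because concavity and $s\le g(n+\ell)$ give

$$
g(n+x\ell)\ge x\,g(n+\ell)+(1-x)\,g(n)>xs .
$$

Before the last removal, place $n$ atoms on every A site. Encode the last digit on the B sites using the remaining atoms, of which there are at least $q$.

Different initial atom numbers stay distinct until the last removal. Each encoding is therefore injective and number conserving, and extends to an available permutation. Every typical input ends in the perfect Mott state. The sequence is finite, so its sweep errors can also be made arbitrarily small.

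### Seven-step gate

*The sweep.* The number $N_\uparrow$ of up spins is conserved, so a Zeeman shift common to both sites only adds a phase in each sector.

For equal spins $\sigma$, the Hamiltonian is tridiagonal. Its diagonal energies for $|\sigma\sigma,0\rangle$, $|\sigma,\sigma\rangle$ and $|0,\sigma\sigma\rangle$ are $U_{\sigma\sigma}$, $\Delta_\sigma$ and $U_{\sigma\sigma}+2\Delta_\sigma$. By Eq. (7), the sweep exchanges the first two states.

For opposite spins, write $U=U_{\uparrow\downarrow}$. In the basis $|{\uparrow},{\downarrow}\rangle,|{\downarrow},{\uparrow}\rangle,|{\uparrow\downarrow},0\rangle,|0,{\uparrow\downarrow}\rangle$,

$$
H=\begin{pmatrix}
\Delta_\downarrow&0&-J_\downarrow&-J_\uparrow\\
0&\Delta_\uparrow&-J_\uparrow&-J_\downarrow\\
-J_\downarrow&-J_\uparrow&U&0\\
-J_\uparrow&-J_\downarrow&0&U+\Delta_\uparrow+\Delta_\downarrow
\end{pmatrix}.
$$

At a degenerate eigenvalue $E$, every cofactor of $H-E$ would vanish. Up to signs, the $(1,2)$ and $(3,4)$ cofactors are

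$$
J_\uparrow J_\downarrow(2U+\Delta_\uparrow+\Delta_\downarrow-2E),\qquad
J_\uparrow J_\downarrow(\Delta_\uparrow+\Delta_\downarrow-2E).
$$

They cannot both vanish when $UJ_\uparrow J_\downarrow\ne0$, so the spectrum is simple. In order of increasing energy, the basis states are $1,2,3,4$ at the start and $3,1,2,4$ at the end. The sweep therefore acts as

$$
|{\uparrow},{\downarrow}\rangle\to|{\uparrow\downarrow},0\rangle\to|{\downarrow},{\uparrow}\rangle\to|{\uparrow},{\downarrow}\rangle .
$$

*The microwave pulse.* In the rotating-wave approximation, each site has the Hamiltonian $[\nu_0-\nu(t)]N_\uparrow+\Omega(t)S_x$, plus diagonal interactions. The resonance $\nu_0$ and the Rabi amplitude may depend on the site. The functions $\nu(t)$ and $\Omega(t)$ have the shapes of Eq. (1).

We require that the one-atom resonance on B lie strictly inside the chirp range. We also require that no Fock levels on A, with one or with two atoms, cross within the closed range. Each block is tridiagonal, so the adiabatic estimate applies. The pulse flips the atom on B, if present, and gives only phases on A. Composing it with the sweep yields Eq. (8).

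*Cancellation of the phases.* Work in the frame of a fixed microwave carrier, and repeat the same waveform relative to it in every step. Resetting the controls between pulses produces diagonal evolution, which we include in the step. On the seven states of Eq. (8), the step is then within $2\eta$ of a fixed cyclic permutation $G$ with phases. Hence $G^7=e^{i\theta}$, where $\theta$ is the sum of the seven phases.

Shifting the microwave phase conjugates that pulse by $e^{i\chi N_\uparrow}$. The first sweep sends $|{\downarrow},{\uparrow}\rangle$ to $|{\uparrow},{\downarrow}\rangle$, and the pulse then raises $N_\uparrow$ by one. The other three inputs have both atoms on A, so their $N_\uparrow$ is unchanged.

On the qubit space, the ideal first step is therefore $GC_\chi$, and the ideal sequence is $G^7C_\chi=e^{i\theta}C_\chi$. The actual output differs from it by at most $14\eta$ in norm. For each basis input, the overlap of the two outputs has real part at least $1-98\eta^2$. This gives Eq. (9).

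*Fermions.* The opposite-spin matrix is unchanged, while equal-spin states cannot tunnel. The cycle becomes

$$
|{\uparrow},{\uparrow}\rangle\to|{\uparrow},{\downarrow}\rangle\to|{\uparrow\downarrow},0\rangle\to|{\downarrow},{\downarrow}\rangle\to|{\downarrow},{\uparrow}\rangle\to|{\uparrow},{\uparrow}\rangle .
$$

The first pulse flips a spin for every input except $|{\uparrow},{\downarrow}\rangle$. Shifting its phase by $\pi$ gives a controlled-Z gate after five steps.

*Comparison with the square pulse.* The gate of Ref. [1] has $J=\sqrt3U/4$ and duration $\pi/U$. Under $J\to(1+\xi)J$, the singlet is unchanged. To leading order, each triplet amplitude is multiplied by $\cos\alpha+\frac i2\sin\alpha$, with $\alpha=3\pi\xi/4$. The process infidelity is $39\alpha^2/64\approx3.4\,\xi^2$.

### Speed limit for a robust gate

Let $H(t)=H_{\rm one}(t)+U\Pi_D$. Here $H_{\rm one}$ is any number-conserving one-body Hamiltonian on the four modes, and $\Pi_D$ projects onto double occupancy. For complex $U$, the propagator is entire, with norm at most $e^{T\max(\mathrm{Im}\,U,0)}$. Define

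$$
\mathcal A(U)=\mathrm{tr}[C_\pi^\dagger V(U)],\qquad
f(U)=1-\tfrac1{16}\mathcal A(U)\overline{\mathcal A(\bar U)} .
$$

The function $f$ is entire, of exponential type at most $T$. On the real axis it is the infidelity, so $0\le f\le1$. Bernstein's inequality [18] states that such a function obeys $|f^{(k)}|\le T^k$ on the real axis.

At $U=0$, the evolution is given by a one-particle unitary $u$. The diagonal element of $V$ for $|\sigma,\sigma'\rangle$ is

$$
u^{AA}_{\sigma\sigma}u^{BB}_{\sigma'\sigma'}\pm u^{AB}_{\sigma\sigma'}u^{BA}_{\sigma'\sigma},
$$

with the sign set by the statistics. The diagonal entries of $C_\pi$, arranged as a $2\times2$ matrix in $\sigma$ and $\sigma'$, have operator norm $\sqrt2$. In terms of Frobenius norms,

$$
|\mathcal A(0)|\le\sqrt2\,\|u^{AA}\|\|u^{BB}\|+\|u^{AB}\|\|u^{BA}\|\le\|u\|^2/\sqrt2=2\sqrt2 .
$$

Thus $f(0)\ge1/2$.

Interpolate $f$ at $k\ge2$ equally spaced points spanning $[U_-,U_+]$, where $U_\pm=(1\pm w)U_0$. At $U=0$, the moduli of the Lagrange basis polynomials sum to at most

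$$
\frac{[(k-1)(1+w)/w]^{k-1}}{(k-1)!}\le\left[\frac{e(1+w)}{w}\right]^{k-1}.
$$

The interpolation remainder is at most $(U_+T)^k/k!$. Therefore

$$
\frac12\le\epsilon\left[\frac{e(1+w)}{w}\right]^{k-1}+\frac{(U_+T)^k}{k!}.
$$

For $k=\lceil2eU_+T\rceil+1$, the last term is at most $2^{-k}\le1/4$. This proves Eq. (10).
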